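\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\El}{\mathcal L}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks[3]

\title{Nonlinear instability of diffusively stable periodic waves under fully nonlocalized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

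\begin{document}
\maketitle

\begin{abstract}
For wave trains in reaction-diffusion systems on the line, diffusive spectral stability is known to imply nonlinear stability against perturbations that are merely bounded. We prove that this implication fails whenever the space dimension $d$ and the number $m$ of conservation laws satisfy $d+m\geq 3$, even if arbitrary phase modulations are allowed. Our main example is a cubic reaction-diffusion system on $\R^3$ with a triply periodic wave that is spectrally stable and nonlinearly stable against localized perturbations. Arbitrarily small bounded perturbations deform this wave by a fixed amount, because a converging modulation steepens while it focuses. On the line, we give an open set of Ginzburg-Landau systems with two conservation laws in which perturbations of size $\epsilon$ reach a fixed size by time $C\epsilon^{-2}$, and we show that this time scale is sharp. This disproves the expectation that bounded perturbations can be controlled for exponentially long times in general systems with conservation laws.

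\paragraph*{Keywords.} Periodic waves; nonlinear instability; fully nonlocalized perturbations; Whitham system; conservation laws; nonlinear geometric optics\\
\textbf{Mathematics Subject Classification (2020).} 35B10; 35B35; 35K57; 35L65; 35Q56
\end{abstract}

\section{Introduction}

We investigate whether spectrally stable periodic waves withstand small perturbations that are bounded but otherwise arbitrary. Our setting is the class of Ginzburg-Landau systems
\begin{align}\label{GL}
\begin{split}
\partial_t A_j&=\Delta A_j+\big(1-|A_j|^2+\ri\,\Omega_j(\varrho,n)\big)A_j,\qquad j=1,\dots,N,\\
\partial_t n&=\Delta n+\nabla\cdot J,
\end{split}
\end{align}
for $x\in\R^d$, with amplitudes $A\in\C^N$, intensities $\varrho=(|A_1|^2,\dots,|A_N|^2)$, and conserved densities $n\in\R^m$ with flux $J$. For $m=0$ this is a reaction-diffusion system of $\lambda$-$\omega$ type whose diffusion matrix is the identity.

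The linearization about a periodic wave has continuous spectrum that touches the origin. The organizing principle of the subject is that the best possible configuration of this spectrum, called \emph{diffusive spectral stability}, implies nonlinear stability up to a modulation of the phase. For perturbations with some localization, the principle has been proved for wave trains~\cite{Sch,JZ,SSSU}, for wave trains in systems with any number of conservation laws~\cite{JNRZ}, and for doubly periodic planar patterns~\cite{MeRo}. Slow modulations are described by the \emph{Whitham system} for the local wave vectors and mean densities~\cite{DSSS,JNRZ}.

Localization was first dispensed with by Hilder, de Rijk and Schneider~\cite{HdRS} for the real Ginzburg-Landau equation. De Rijk~\cite{dR} then treated general reaction-diffusion systems on the line, and Alexopoulos and de Rijk treated the FitzHugh-Nagumo system~\cite{AdR} and large phase modulations~\cite{AdR2}. These works obtain decay from diffusive smoothing, which is available in every dimension and for every number of critical modes. It is therefore natural to ask whether the principle holds for bounded perturbations in general. For a Ginzburg-Landau equation with one conservation law, bounded perturbations are controlled for exponentially long times in~\cite{HdRS}. In~\cite[Section~6.2]{AdR} the problem with conservation laws is posed as open, and control on exponentially long time scales is predicted for general semilinear dissipative systems.

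We show that the answer is negative as soon as $d+m\geq3$.

\subsection{The periodic waves and their spectrum}

We consider one system for each of the three minimal pairs $(d,m)$.
\begin{itemize}
\item[(S3)] Let $d=N=3$, $m=0$ and $\Omega=M\varrho$, where $M\in\R^{3\times3}$ is any symmetric positive definite matrix with positive entries. Then~\eqref{GL} is the cubic system
\begin{align}\label{RD}
\partial_tA_j=\Delta A_j+A_j-|A_j|^2A_j+\ri\sum_{l=1}^3M_{jl}|A_l|^2A_j,\qquad j=1,2,3.
\end{align}
\item[(S2)] Let $d=2$, $N=m=1$, $\Omega=n$ and $J=\chi_0(\varrho)\,\mathrm{Im}(\bar A\nabla A)$, where $\chi_0$ is smooth and $\chi_0(\varrho)=1/\varrho$ for $\varrho\geq\frac14$.
\item[(S1)] Let $d=N=1$ and $m=2$. Given a wavenumber $k>0$, put $y=(1-k^2-\varrho)/(2k)$ and $q=y-y^2/(2k)$, and take the polynomials
\[
\Omega=1+k(n_1-n_2q),\qquad J_1=k(q+n_1n_2),\qquad J_2=\tfrac k8(q^2-n_1^2).
\]
\end{itemize}
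Systems (S1) and (S3) are semilinear. The flux in (S2) contains a derivative of $A$, as does the flux of the system studied in~\cite{HdRS}.

Let $k_1,\dots,k_N\in\R^d$ be linearly independent with $\kappa:=\max_j|k_j|<1$, where $k_1=k$ in (S1). For constant $\bar n$, system~\eqref{GL} has the periodic traveling wave
\begin{align}\label{wave}
A=\phi(x-c_0t),\quad n=\bar n,\qquad \phi_j(x)=\sqrt{1-|k_j|^2}\,\re^{\ri k_j\cdot x},
\end{align}
where $k_j\cdot c_0=-\Omega_j$, evaluated at the wave. Unless stated otherwise, $\bar n=0$. In (S3) the wave is triply periodic, and in (S1) and (S2) it is a wave train.

Let $\El_0$ be the linearization about~\eqref{wave} in the co-moving frame. Let $\El(\xi)$ be its Bloch operators, with $\xi$ in the Voronoi cell of $\sum_j\mathbb Zk_j$. Diffusive spectral stability consists of the following conditions, cf.~\cite{AdR,JNRZ}.
\begin{itemize}
\setlength\itemsep{0em}
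\item[(D1)] $\sigma(\El_0)\subset\{\mathrm{Re}\,\lambda<0\}\cup\{0\}$.
\item[(D2)] $\mathrm{Re}\,\sigma(\El(\xi))\leq-\theta|\xi|^2$ for some $\theta>0$.
\item[(D3)] The eigenvalue $0$ of $\El(0)$ has algebraic multiplicity $N+m$.
\end{itemize}
The multiplicity in (D3) is the one forced by translations and conservation laws. For multiply periodic waves, Melinand and Rodrigues~\cite{MeRo} require a stronger form of (D2).
\begin{itemize}
\item[(D4)] $\|\re^{t\El(\xi)}\|\leq C\re^{-\theta|\xi|^2t}$ on $L^2_{\mathrm{per}}$ for $t\geq0$, with $C,\theta>0$ independent of $\xi$.
\end{itemize}

\begin{proposition}\label{p:spec}
If $\kappa$ is sufficiently small, depending only on $M$ in the case of {\upshape(S3)}, the wave~\eqref{wave} satisfies {\upshape(D1)--(D3)} in each of the three systems. In {\upshape(S3)} it also satisfies {\upshape(D4)}.
\end{proposition}

\subsection{Main results}

We measure the deformation of the wave by
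\[
\dd(A)=\max_j\big\||A_j|-|\phi_j|\big\|_{L^\infty}.
\]
Since $|\phi_j|$ is constant, $\|A-\phi(\cdot+\psi(\cdot))\|_{L^\infty}\geq\dd(A)$ for \emph{every} function $\psi\colon\R^d\to\R^d$. A lower bound on $\dd$ therefore excludes Lyapunov, orbital and modulational stability at once. We write $\Cub^l$ for the space of functions with bounded, uniformly continuous derivatives up to order $l$.

\begin{theorem}\label{t:3}
Consider the reaction-diffusion system~\eqref{RD}. There is $\kappa_0=\kappa_0(M)>0$ such that every wave~\eqref{wave} with $\kappa\leq\kappa_0$ satisfies {\upshape(D1)--(D4)} and has the following properties.
\begin{itemize}
\item[(i)] If $\|A(0)-\phi\|_{H^6}$ is sufficiently small, then $\sup_{t\geq0}\dd(A(t))\leq C\|A(0)-\phi\|_{H^6}$.
\item[(ii)] There are $\delta,\gamma_0>0$ such that, for each $l\in\mathbb N_0$ and all sufficiently small $\epsilon>0$, some solution satisfies
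\[
\|A(0)-\phi\|_{\Cub^l}\leq\epsilon\qquad\text{and}\qquad\dd(A(t_*))\geq\delta
\]
at a time $t_*\leq\exp(\epsilon^{-\gamma_0})$.
\end{itemize}
\end{theorem}

All waves~\eqref{wave} with nearby wave vectors satisfy (D1)--(D4) as well. The instability thus occurs in the interior of the region of spectrally stable wave vectors.

\begin{theorem}\label{t:1}
Consider {\upshape(S1)} with $k>0$ sufficiently small. The wave train satisfies {\upshape(D1)--(D3)} and its Whitham system is strictly hyperbolic. There are $\delta,\sigma,c,C>0$ such that the following holds for all sufficiently small $\epsilon>0$.
\begin{itemize}
\item[(i)] The solution with $A(0)=\phi$ and $n(x,0)=\big(4\epsilon\cos(\sigma\epsilon x),\,2\epsilon\sin(2\sigma\epsilon x)\big)$ satisfies $\dd(A(t_*))\geq\delta$ at a time $t_*\leq C\epsilon^{-2}$.
\item[(ii)] Every solution with $\|(A(0)-\phi,n(0))\|_{\Cub^3}\leq\epsilon$ satisfies $\dd(A(t))+\|n(t)\|_{L^\infty}\leq C\epsilon$ for $t\leq c\epsilon^{-2}$.
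\end{itemize}
Moreover, for a nonempty $C^{10}_{\mathrm{loc}}$-open set of smooth functions $\Omega(\varrho,n)$ and $J(\varrho,n)$, system~\eqref{GL} has a wave train that satisfies {\upshape(D1)--(D3)} and {\upshape(i)}, with $n-\bar n$ in place of $n$.
\end{theorem}

Theorem~\ref{t:1} disproves the prediction of~\cite[Section~6.2]{AdR} for general systems with conservation laws. It does not concern the St.~Venant equations on the line, which have only one. The remaining minimal case is much simpler.

\begin{theorem}\label{t:2}
Consider {\upshape(S2)} with $\kappa$ sufficiently small. There is $\delta>0$ such that, for all $l\in\mathbb N_0$ and $\epsilon>0$, some solution with $A(0)=\phi$ and $\|n(0)\|_{\Cub^l}\leq\epsilon$ satisfies $\dd(A(t_*))\geq\delta$ at some time $t_*$.
\end{theorem}

\begin{corollary}\label{c:all}
Whenever $d+m\geq3$, there is a system~\eqref{GL} on $\R^d$ with $m$ conservation laws and a periodic wave satisfying {\upshape(D1)--(D3)} that is unstable against $\Cub$-perturbations, even modulo arbitrary phase modulations.
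\end{corollary}

To obtain the corollary, append decoupled heat equations to (S1), (S2) or (S3). For $d>3$, use solutions of~\eqref{RD} that are independent of the extra variables. These variables add $-|\xi'|^2$ to the symbol of the linearization, where $\xi'$ is their dual variable, so (D1)--(D3) persist.

The closest earlier results concern hyperbolic systems. Brenner~\cite{Bre} showed that linear symmetric hyperbolic systems with noncommuting coefficients are ill-posed in $L^\infty$, and Rauch~\cite{Rau} derived consequences for quasilinear systems. The counterpart with viscosity appears in the work of Hoff and Zumbrun~\cite{HZ}. Theorem~\ref{t:2} is a direct application of this linear focusing. Continuous converging flows of unbounded amplitude are known in gas dynamics, see for instance~\cite{JT}. In Theorem~\ref{t:3} the \emph{potential} of the Whitham variables has to be small initially, which is a much stronger constraint. Its proof uses H\"ormander's asymptotic equation~\cite{Hor} together with a profile that does not break in one time direction. Yu~\cite{Yu} used such profiles to construct global solutions of quasilinear wave equations violating the null condition; see also~\cite{ASY}.

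The resonance behind Theorem~\ref{t:1} was identified by Majda and Rosales~\cite{MaRo}. Joly, M\'etivier and Rauch~\cite{JMR} used it to obtain arbitrarily large amplification for inviscid $3\times3$ systems. We follow the growth up to a fixed size, in the presence of diffusion and on the optimal time scale.

\subsection{Strategy of proof and main challenges}\label{s:strategy}

We begin with a heuristic count for Theorem~\ref{t:3}. The Whitham system of~\eqref{RD} has a curved characteristic sheet, so modulations can converge to a point. A phase perturbation of size $\epsilon$ and width $\ell\gg1$ survives diffusion for a time $\ell^2$. If it converges from the distance $\ell^2$, its gradient has size $\epsilon\ell/r$ at the distance $r$ from the focus. Focusing ends at $r\sim\ell$, where the gradient is still only of size $\epsilon$. Linear effects thus do not suffice. However, the wave steepens at the rate $\epsilon/r$, whose integral diverges logarithmically. If $\log\ell\sim1/\epsilon$, a compression can narrow from the width $\ell$ to the width $\epsilon\ell$. It then continues to focus until its gradient is of order one.

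There are three challenges in making this rigorous. First, the compression has to narrow without forming a shock. This suggests constructing it backward from the focus. But $\ell$ is tied to the distance traveled, so diffusion cannot be scaled away. We solve a viscous Burgers equation approximately backward, and then exactly forward from the resulting data. A profile with algebraic tails is smooth enough on the diffusive scale for this to work.

Second, the tails of the profile leave the regime of geometric optics well before its core does. We therefore represent the wave as a superposition of plane waves, which treats the linear hyperbolic evolution exactly.

Third, the error in $H^5$ is of size $r^{-1+}$ after rescaling. This is larger than the amplitude $r^{-1}$ of the wave, and it is not integrable in time. No rotational symmetry is available to improve the pointwise bound. We use a Strichartz estimate instead, which holds despite crossing characteristics. It gains only a small power of $r$, and we choose the tails of the profile so that all losses are smaller still.

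For Theorem~\ref{t:1}, three resonant Fourier modes obey an explosive system of ordinary differential equations. We control the other modes by a normal form~\cite{Sha} in a low norm and by a modified energy, in the spirit of~\cite{HITW}, in a high norm.

\subsection{Outline}

In~\S\ref{s:mod} we derive the equations for the modulated perturbation, prove Proposition~\ref{p:spec} and establish a damping estimate. The converging wave is constructed in~\S\ref{s:wave}, and Theorem~\ref{t:3} is proved in~\S\ref{s:inst}. Theorems~\ref{t:1} and~\ref{t:2} are proved in~\S\ref{s:cons}, and~\S\ref{s:disc} lists open problems. Appendix~\ref{s:app} contains the Strichartz estimate.

\paragraph*{Notation.} We write $\|\cdot\|_l$ for the $H^l$-norm, $\|\cdot\|_{C^l}$ for the $W^{l,\infty}$-norm, $\langle s\rangle=(1+s^2)^{1/2}$ and $s_+=\max\{s,0\}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the system and the wave. They do not depend on the parameters $\nu$, $\epsilon$, $\Lambda$ and $r_0$ below. The constant in a bound $C\sqrt\kappa$ is also independent of the wave vectors.

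\section{The modulated perturbation}\label{s:mod}

\subsection{Perturbation equations}

Write $A_j=\exp(\rho_j+\ri\theta_j)$ and $K_j=\nabla\theta_j$. Suppressing the index $j$, we have
\begin{align}\label{polar}
\partial_t\rho=\Delta\rho+|\nabla\rho|^2+1-|K|^2-\re^{2\rho},\qquad \partial_t\theta=\Delta\theta+2K\cdot\nabla\rho+\Omega.
\end{align}
Put $\bar\rho(K)=\frac12\log(1-|K|^2)$ and define
\[
U=(K_1-k_1,\dots,K_N-k_N,\,n-\bar n),\qquad V_j=\kappa^{-1/2}\big(\rho_j-\bar\rho(K_j)\big),\qquad W=(U,V).
\]
Then
\begin{align}\label{amp}
|A_j|^2=(1-|K_j|^2)\exp(2\sqrt\kappa\,V_j).
\end{align}
The Whitham system is $\partial_tU=\mathcal F(U)$, where $\mathcal F(U)=(\nabla\Omega,\nabla\cdot J)|_{V=0}$. In (S3) it reads $\partial_tK_j=-\sum_lM_{jl}\nabla|K_l|^2$. In (S2) it is the linear system $\partial_tK=\nabla n$, $\partial_tn=\nabla\cdot K$. In (S1) we have $q=K-k+O(|K-k|^3)$ when $V=0$. There we use the coordinates
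\[
u_1=\tfrac12(n_1+K-k),\qquad u_2=n_2,\qquad u_3=\tfrac12(n_1-K+k)
\]
for $U$, in which $\mathcal F(U)=k\,\partial_x\big(\Gamma U+Q(U)+O(|U|^3)\big)$ with
\begin{align}\label{triad}
\Gamma=\diag(1,0,-1),\qquad Q(U)=\big(u_2u_3,\,-\tfrac12u_1u_3,\,u_1u_2\big).
\end{align}
Let $|W|_\Sigma^2=\sum_{j,l}(M^{-1})_{jl}U_j\cdot U_l+|V|^2$ in (S3), and $|W|_\Sigma=|W|$ otherwise. In each case the linear part of $\mathcal F$ is skew-adjoint for the corresponding $L^2$-product on curl-free fields $K_j$.

\begin{lemma}\label{l:nf}
Let $\nu\in(0,1]$, pass to the variables $(\nu x,\nu t)$, again called $(x,t)$, and put $Z=(V,\nu\nabla W)$. Then
\begin{align}\label{nf}
\partial_tW=\begin{pmatrix}\mathcal F(U)\\-2V/\nu\end{pmatrix}+\nu\Delta W+\nabla\cdot\cB(W,Z)+\frac1\nu\begin{pmatrix}0\\\cC(W,Z)\end{pmatrix}.
\end{align}
Here $\cB$ is linear in $Z$, and $\cC$ is a quadratic polynomial in $Z$ without constant term. Their coefficients are smooth near $W=0$ and independent of $\nu$, and
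\begin{align}\label{small}
|\partial_Z\cB(0,0)|+|\partial_Z\cC(0,0)|\leq C\sqrt\kappa.
\end{align}
The $K$-components of $\nabla\cdot\cB$ are gradients, which we denote by $\nabla\cB_0$.
\end{lemma}

\begin{proof}
By scaling, it suffices to take $\nu=1$. The equation for $U$ follows from~\eqref{GL} and~\eqref{polar}, with $\cB_0=2K\cdot\nabla\rho+\Omega-\Omega|_{V=0}$ and with $J-J|_{V=0}$ as the $n$-component of $\cB$. The function $v=\sqrt\kappa\,V$ satisfies
\[
\partial_tv=\Delta v-(1-|K|^2)(\re^{2v}-1)+\sum_i\bar\rho''(K)[\partial_iK,\partial_iK]+|\nabla\rho|^2-\bar\rho'(K)\cdot\nabla\big(2K\cdot\nabla\rho+\Omega\big).
\]
The term $\bar\rho'\cdot\nabla(2K\cdot\nabla\rho)$ is the divergence of $2(K\cdot\nabla\rho)\bar\rho'$, up to terms quadratic in $Z$. This gives the stated form. At the wave we have $K,\bar\rho'=O(\kappa)$ and $\nabla\rho=\sqrt\kappa\,\nabla V+O(\kappa)\nabla K$. The first derivatives of $\Omega$ and $J$ with respect to $(\varrho,n)$ are bounded there uniformly in $\kappa$; in (S2), $J=K$ does not depend on $V$. These facts yield~\eqref{small}.
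\end{proof}

Equation~\eqref{nf} keeps the $K_j$ curl-free, and we only consider such solutions. Conversely, a small classical solution of~\eqref{nf} and initial phases with $\nabla\theta_j=K_j$ determine a solution of~\eqref{GL}. One integrates the equation for $\theta$ in time and uses~\eqref{amp}.

\subsection{Spectral stability}

\begin{proof}[Proof of Proposition~\ref{p:spec}]
Take $\nu=1$ and write $A_j=\phi_j(x-c_0t)\exp(\tilde\rho_j+\ri\psi_j)$. The linearized equations for $(\tilde\rho,\psi,n)$ have constant coefficients, with symbol $L(\xi)$. Hence $\El(\xi)$ is conjugate to the direct sum of the matrices $L(\xi+\ell)+\ri c_0\cdot(\xi+\ell)$ over $\ell\in\sum_j\mathbb Zk_j$, and $|\xi+\ell|\geq|\xi|$.

The eigenvalues of $L(0)$ are the $N$ numbers $-2|\phi_j|^2$ and $0$, the latter with multiplicity $N+m$. For $\xi\neq0$ a Fourier mode is determined by the corresponding $W$. By~\eqref{nf} and~\eqref{small},
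\[
\tfrac12\partial_t|W|_\Sigma^2\leq-|\xi|^2|W|_\Sigma^2-2|V|^2+C\sqrt\kappa\,|Z|^2\leq-\tfrac12|\xi|^2|W|_\Sigma^2 .
\]
This proves (D1)--(D3).

In (S3), define
\begin{align}\label{symbol}
\cA(\xi)=M\diag(\zeta),\qquad\zeta_j=2k_j\cdot\xi .
\end{align}
This matrix is self-adjoint for the product $a\cdot M^{-1}b$. A Fourier mode satisfies
\[
|\partial_t\psi+\ri\cA(\xi)\psi+|\xi|^2\psi|\leq C\sqrt\kappa\,|Z|,\qquad|\partial_tV+(2+|\xi|^2)V|\leq C\sqrt\kappa\,\langle\xi\rangle|Z|,
\]
where $|Z|\leq|\xi|^2|\psi|+\langle\xi\rangle|V|$. So $\langle\xi\rangle|M^{-1/2}\psi|+|V|$ decays at least at the rate $\frac12|\xi|^2$. For bounded $\xi$ this quantity is equivalent to $|(\tilde\rho,\psi)|$. For large $\xi$ we use $L(\xi)=-|\xi|^2+O(|\xi|)$ instead. This proves (D4).
\end{proof}

From now on the wave vectors are fixed, with $\kappa$ sufficiently small.

\subsection{A nonlinear damping estimate}

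Consider (S2) or (S3). Let $W_a=(U_a,V_a)$ be a smooth bounded function with curl-free $K$-components. Suppose that it solves~\eqref{nf} up to a residual $(R_U,R_V)$ that is continuous in time with values in $H^5$. For a solution $W$ of~\eqref{nf}, put
\[
w=(u,v)=W-W_a,\qquad z=Z-Z_a=(v,\nu\nabla w),\qquad E=\sum_{|\alpha|\leq5}\int|\partial^\alpha w|_\Sigma^2\,\de x.
\]

\begin{lemma}\label{l:damp}
There are $\delta_0,c,C>0$, independent of $\nu$, such that $\|W_a\|_{C^6}+\|w\|_5\leq\delta_0$ implies
\begin{align}\label{damp}
\partial_tE+\frac c\nu\|z\|_5^2\leq C\big(gE+\|R_U\|_5E^{1/2}+\nu\|R_V\|_5^2\big),
\end{align}
where $g=\|\nabla U_a\|_{C^5}+\|\nabla u\|_{L^\infty}+\nu^{-1}\|Z_a\|_{C^5}^2$.
\end{lemma}

\begin{proof}
The terms $\nu\Delta w$ and $-2v/\nu$ contribute at most $-3c\nu^{-1}\|z\|_5^2$ to $\partial_tE$, where $c$ depends only on $M$. For $\mathcal G\in\{\cB,\cC\}$, the Moser estimates and~\eqref{small} give
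\begin{align}\label{moser}
\|\mathcal G(W,Z)-\mathcal G(W_a,Z_a)\|_5\leq\big(C\sqrt\kappa+O(\delta_0)\big)\|z\|_5+C\|Z_a\|_{C^5}\|w\|_5 .
\end{align}
These differences are paired with derivatives of $\nabla w$, after an integration by parts, or with derivatives of $v/\nu$. Both have $H^5$-norm at most $\nu^{-1}\|z\|_5$. Young's inequality bounds their contribution, and that of $R_V$, by $2c\nu^{-1}\|z\|_5^2$ plus the right-hand side of~\eqref{damp}.

In (S2), $\mathcal F$ is linear and contributes nothing. In (S3) we use $\nabla|K_j|^2=2(K_j\cdot\nabla)K_j$. The $j$th block of $M^{-1}(\mathcal F(U)-\mathcal F(U_a))$ is then
\[
-2(K_j\cdot\nabla)u_j-2(u_j\cdot\nabla)U_{a,j},\qquad K_j=k_j+U_{a,j}+u_j .
\]
Integration by parts and the usual commutator estimate bound its contribution by $C(\|\nabla U_a\|_{C^5}+\|\nabla u\|_{L^\infty})E$.
\end{proof}

The equation for $w$ is uniformly parabolic by~\eqref{small}. Standard local theory~\cite[Chapter~15]{Tay} provides a solution in $C_tH^5\cap L^2_tH^6$, which continues as long as the hypothesis of Lemma~\ref{l:damp} holds.

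\section{Construction of the converging wave}\label{s:wave}

This section concerns (S3). The operator $\cA(\nabla)$ from~\eqref{symbol} acts on the index $j$ of $\psi_j$ and of $U_j=\nabla\psi_j$. The group $S(t)=\re^{-t\cA(\nabla)}$ is uniformly bounded on each $\dot H^l$. We prove the following estimate in Appendix~\ref{s:app}.

\begin{lemma}\label{l:str}
There is $p\in(2,\infty)$ such that $\|S(\cdot)f\|_{L^p(\R;L^\infty)}\lesssim\|\nabla f\|_1$ for $f\in L^6(\R^3)$.
\end{lemma}

We fix the exponents
\[
\mu=\frac1{100p},\qquad\beta=1-\frac\mu2,\qquad\vartheta=\frac1{1+\beta},\qquad\varsigma=\vartheta-\frac12\in\big(0,\tfrac14\big).
\]
Let $\Lambda$ be a large parameter and put
\begin{align}\label{param}
T=\re^\Lambda,\qquad\nu=\Lambda^{1+\varsigma}\re^{-\Lambda}.
\end{align}
Time runs from $-T$ towards the focusing time $0$. We write $r=-t$ and $\tau=\log r\in[2,\Lambda]$. Since $\tau^2\re^{-\tau}$ decreases for $\tau\geq2$,
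\begin{align}\label{nur}
\nu r\leq\tau^2\lesssim r^\mu.
\end{align}

\subsection{A curved characteristic sheet}

After a rotation of space, we may assume that $\zeta_1=\zeta_2=\zeta_3>0$ at $\xi=(0,0,1)$. From now on $\xi=(\eta,1)$ with $\eta\in\R^2$ small. By the Perron-Frobenius theorem, the largest eigenvalue $\lambda(\eta)$ of $\cA(\xi)$ is simple and has an eigenvector $\eb(\eta)$ with positive entries. We normalize it by $\eb\cdot M^{-1}\eb=1$. If $(\lambda_i,\eb^i)$ are the other two normalized eigenpairs, then
\[
\lambda''(0)[\dot\eta,\dot\eta]=2\sum_i\frac{\big(\eb^i\cdot\diag(\dot\zeta)\eb\big)^2}{\lambda-\lambda_i},\qquad\dot\zeta_j=2k_j\cdot(\dot\eta,0).
\]
This vanishes only if $\diag(\dot\zeta)\eb$ is parallel to $M^{-1}\eb=\lambda^{-1}\diag(\zeta)\eb$. In that case $\dot\zeta$ is parallel to $\zeta$, so $\dot\eta=0$. Thus $\lambda''(0)$ is positive definite. We fix a small $\eta_0\leq\frac14$ and extend $\lambda$ from $|\eta|\leq2\eta_0$ to a smooth, uniformly convex function on $\R^2$.

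Next we eliminate $V$ to leading order. Write the linear part of $\cC$ as $\cC_0V+\nu\cC_1\nabla U+\nu\cC_2\nabla V$, and put $\mathcal V=(2-\cC_0)^{-1}\cC_1$. The equation for $V$ in~\eqref{nf} is approximately solved by $V=\nu\mathcal V\nabla U$. Accordingly, we define the constant-coefficient operator
\[
\cD(\nabla)\psi=\Delta\psi+\partial_Z\cB_0(0,0)\big[(\mathcal V\nabla^2\psi,\nabla^2\psi,0)\big],
\]
whose three entries correspond to $V$, $\nabla U$ and $\nabla V$, and we set
\[
\mathcal P(\psi)=\partial_t\psi+\cA(\nabla)\psi-\nu\cD(\nabla)\psi+M\big(|\nabla\psi_j|^2\big)_j .
\]
By~\eqref{small}, $\big|\cD(\xi)-|\xi|^2I\big|\leq C\sqrt\kappa\,|\xi|^2$. Hence the functions
\[
\varpi(\eta)=\frac{2\pi}{\sqrt{\det\lambda''(\eta)}},\qquad\gamma(\eta)=2\varpi|\xi|^2\sum_j\eb_j^3,\qquad d_*(\eta)=\eb\cdot M^{-1}\cD(\xi)\eb
\]
are smooth and positive for $|\eta|\leq2\eta_0$.

\subsection{Superpositions of plane waves}

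We call a $\Lambda$-dependent function $H(s,\eta,\tau)$ a \emph{symbol} if it vanishes for $|\eta|\geq\eta_0$ and, for some fixed $C$,
\begin{align}\label{sym}
|\partial_s^l\partial_\eta^\alpha H|\lesssim\tau^C\langle s\rangle^{-l}\langle s_+\rangle^{\mu-1}\qquad\text{for }l+|\alpha|\leq40.
\end{align}
Products of symbols are symbols. For $x=(x',x_3)$ define
\[
\Phi(x,t,\eta)=x_3+x'\cdot\eta+r\lambda(\eta),\qquad\cI[H](x,t)=\int_{\R^2}(\partial_sH)(\Phi,\eta,\tau)\,\de\eta.
\]
The function $\Phi(x,t,\cdot)$ has a unique minimizer $\eta_*$, which depends smoothly on $y=x'/r$. We denote the minimum by $s_*(x,t)$, so that $\nabla s_*=(\eta_*,1)$.

\begin{lemma}\label{l:stat}
There is $C_0>0$ such that every symbol $H$ satisfies, for $l\leq10$,
\begin{align}
\big|\nabla^l\big(\cI[H]+r^{-1}\varpi(\eta_*)H(s_*,\eta_*,\tau)\big)\big|&\lesssim r^{-2+2\mu}\langle s_*\rangle^{1-l},&&|x|\leq2C_0r,\label{st1}\\
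|\nabla^l\cI[H]|&\lesssim r^{-1+2\mu}\langle s_*\rangle^{-l},&&|x|\leq2C_0r,\label{st2}\\
|\nabla^l\cI[H]|&\lesssim r^{\mu}|x|^{-1-l},&&|x|\geq C_0r.\label{st3}
\end{align}
\end{lemma}

\begin{proof}
Let $|x|\geq C_0r$ with $C_0$ large. The integrand of $\nabla^l\cI[H]$ is $\partial_s^{l+1}H$ times a polynomial in $\eta$. If $|x_3|\geq|x'|$, then $|\Phi|\gtrsim|x|$ on its support, and~\eqref{sym} gives~\eqref{st3}. Otherwise $|\nabla_\eta\Phi|\gtrsim|x|$, while the higher $\eta$-derivatives of $\Phi$ are $O(r)$. Then~\eqref{st3} follows from $l+1$ integrations by parts, using
\[
(\partial_sH)(\Phi,\eta)=|\nabla_\eta\Phi|^{-2}\,\nabla_\eta\Phi\cdot\big(\nabla_\eta[H(\Phi,\eta)]-(\nabla_\eta H)(\Phi,\eta)\big).
\]

Now let $|x|\leq2C_0r$, so that $y$ is bounded and $\langle s_*\rangle\lesssim r$. Write $\Phi=s_*+r\varphi(\eta,y)$ and put
\[
\widetilde H(s,h,y)=\int_{\{\varphi(\cdot,y)=h\}}\frac{H(s,\eta,\tau)}{|\nabla_\eta\varphi|}\,|\de\eta| .
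\]
By the Morse lemma, $\widetilde H$ is smooth up to $h=0$, with $\widetilde H(s,0,y)=\varpi(\eta_*)H(s,\eta_*,\tau)$. It vanishes for large $h$. An $h$-derivative costs at most two $\eta$-derivatives of $H$, and a $y$-derivative costs one. So all derivatives of $\widetilde H$ used below obey~\eqref{sym}. The coarea formula and an integration by parts give
\[
\cI[H]=\int_0^\infty(\partial_s\widetilde H)(s_*+rh,h,y)\,\de h=-r^{-1}\widetilde H(s_*,0,y)-X(s_*,y),
\]
where $X(s,y)=r^{-1}\int_0^\infty(\partial_h\widetilde H)(s+rh,h,y)\,\de h$. For $|s|\lesssim r$ we have
\[
|\partial_y^\alpha X|\lesssim\tau^Cr^{-2}\int_s^{s+Cr}\langle s'_+\rangle^{\mu-1}\de s'\lesssim\tau^Cr^{-2}(|s|+r^\mu).
\]
For $l\geq1$ we integrate by parts $l$ more times in $h$ and obtain
\[
|\partial_s^l\partial_y^\alpha X|\lesssim\tau^C\sum_{i=1}^lr^{-1-i}\langle s\rangle^{i-l}\lesssim\tau^Cr^{-2}\langle s\rangle^{1-l}.
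\]
On functions of $(s_*,y)$ we have $\partial_{x_3}=\partial_s$ and $\nabla_{x'}=\eta_*\partial_s+r^{-1}\nabla_y$. Since $r^{-1}\lesssim\langle s_*\rangle^{-1}$ and $\tau^C\lesssim r^\mu$, we obtain~\eqref{st1}, and then~\eqref{st2}.
\end{proof}

\subsection{The profile}

The leading-order profile solves the Burgers equation
\begin{align}\label{burg}
\partial_\tau F+\gamma(\eta)F\partial_sF+\nu\re^\tau d_*(\eta)\partial_s^2F=0.
\end{align}
It is parabolic in the direction of decreasing $\tau$, which is the forward direction of time.

\begin{proposition}\label{p:prof}
For all large $\Lambda$ there is a smooth solution $F(s,\eta,\tau)$ of~\eqref{burg} for $2\leq\tau\leq\Lambda$, vanishing for $|\eta|\geq\eta_0$, with the following properties.
\begin{itemize}
\setlength\itemsep{0em}
\item[(i)] $F$ satisfies~\eqref{sym} for $l+|\alpha|\leq50$.
\item[(ii)] $|\partial_s^lF|\lesssim\tau^{-1/2}$ for $1\leq l\leq50$.
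\item[(iii)] At $\tau=\Lambda$, $F$ is supported in $|s|\lesssim\Lambda$, and $|\partial_s^lF|\leq C_l$ for all $l\geq0$.
\item[(iv)] There is $c_1>0$, independent of $\Lambda$, such that for each $\tau\leq\Lambda/2$ we have $F(s,0,\tau)\leq-c_1$ at some point with $|s|\lesssim\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an inviscid solution.} For $|\eta|<\eta_0$ put $b=\exp\big(1/(\eta_0^2-|\eta|^2)\big)$ and $h=(b^2+q^2)^{1/2}$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a constant $L\geq1$ define
\[
F_0(q,\eta)=-\chi\Big(\frac q{L\Lambda}\Big)\int_q^\infty h(q',\eta)^{-1-\beta}\,\de q'.
\]
Since $|\partial^\alpha b|\lesssim b(\log b)^{2|\alpha|}$, we have $|\partial_q^l\partial_\eta^\alpha h^{-1-\beta}|\lesssim h^{-1-\beta-l}(\log h)^{2|\alpha|}$. Therefore $F_0$, extended by zero to $|\eta|\geq\eta_0$, is smooth. It satisfies~\eqref{sym} in the variables $(q,\eta)$ to all orders, with $C=0$.

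We have $\partial_qF_0\geq\chi h^{-1-\beta}-C/(L\Lambda)$, and $\tau h^{-1-\beta}\leq1$ wherever $\chi\neq1$. Fixing $L$ large, we obtain
\[
\mathcal J:=1+\gamma\tau\partial_qF_0\gtrsim1+\tau h^{-1-\beta}\qquad\text{for }\tau\leq\Lambda .
\]
Thus $G(s,\eta,\tau)=F_0(q,\eta)$, where $s=q+\gamma\tau F_0(q,\eta)$, is a smooth solution of~\eqref{burg} with $\nu=0$. Its derivatives are computed with the operators
\[
\partial_s=\mathcal J^{-1}\partial_q,\qquad\partial_\eta|_s=\partial_\eta|_q-\tau\,\partial_\eta(\gamma F_0)\,\mathcal J^{-1}\partial_q .
\]
Because $|s-q|\lesssim\tau$, the function $G$ satisfies~\eqref{sym} to all orders and is supported in $|s|\lesssim\Lambda$. Each $\eta$-derivative costs at most two powers of $\tau$, so
\begin{align}\label{Geta}
|\partial_\eta^\alpha G|\lesssim\tau^{2|\alpha|}.
\end{align}

We need a sharper bound on the $s$-derivatives. Put $\bar h=\min\{h,\tau^\vartheta\}$. For $l\geq1$ we have $\vartheta(\beta+l)\leq l$, and hence $|\partial_q^lF_0|\lesssim h^{-\beta-l}+\Lambda^{-l}\lesssim\bar h^{-\beta-l}$. Moreover, $\mathcal J\gtrsim\tau\bar h^{-1-\beta}$, which gives $|\partial_q^l\mathcal J|\lesssim\mathcal J\bar h^{-l}$. It follows that
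\begin{align}\label{Gs}
|\partial_s^lG|\lesssim\bar h^{-\beta}(\mathcal J\bar h)^{-l}\lesssim\tau^{-l}\bar h^{\beta(l-1)}\leq\tau^{-1-(l-1)\vartheta},\qquad l\geq1.
\end{align}

\emph{Step 2: approximate backward solution.} Let $\tau_1=\Lambda-\Lambda^{1/4}$. On $[\tau_1,\Lambda]$ we use the variables $\tilde s=s/\Lambda^\vartheta$ and $\tilde\eta=\Lambda^2\eta$. By~\eqref{Geta} and~\eqref{Gs}, all pure derivatives of $G(\tau_1)$ in these variables are bounded uniformly in $\Lambda$. By interpolation, so are all mixed derivatives. Equation~\eqref{burg} becomes
\[
\partial_\tau F=\mathcal T(F):=-\Lambda^{-\vartheta}\gamma F\partial_{\tilde s}F-\nu\re^\tau\Lambda^{-2\vartheta}d_*\partial_{\tilde s}^2F .
\]
By~\eqref{param}, the integrals of both coefficients over $[\tau_1,\Lambda]$ are $O(\Lambda^{-\varsigma})$, and the same holds for their $\tilde\eta$-derivatives. Consider the Picard iterates
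\[
G_0=G(\tau_1),\qquad G_{i+1}=G(\tau_1)+\int_{\tau_1}^\tau\mathcal T(G_i)\,\de\tau'.
\]
By induction, $G_i=O(1)$ and $G_{i+1}-G_i=O(\Lambda^{-\varsigma(i+1)})$ together with all $(\tilde s,\tilde\eta)$-derivatives. The iterates are supported in the support of $G(\tau_1)$.

Let $N_0$ be a large integer, to be fixed independently of $\Lambda$. Define $\widetilde G=G$ for $\tau\leq\tau_1$ and $\widetilde G=G_{N_0}$ for $\tau\geq\tau_1$. Then $\widetilde G$ has the properties (i)--(iv); for (iv) take $q=0$. Its residual in~\eqref{burg} is $O(\Lambda^{-\varsigma N_0})$ in $L^1_\tau L^\infty$. For $\tau\leq\tau_1$ this follows from $\nu\re^{\tau_1}\leq\Lambda^2\exp(-\Lambda^{1/4})$. By~\eqref{Gs}, we also have
\begin{align}\label{logG}
\int_2^\Lambda\|\partial_s\widetilde G\|_{L^\infty}\,\de\tau\leq C\log\Lambda
\end{align}
for large $\Lambda$. Here and in Step 3 the constants $C$ are independent of $N_0$, whereas the implicit constants may depend on it.

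\emph{Step 3: exact forward solution.} Let $F$ solve~\eqref{burg} for $\tau\leq\Lambda$ with $F(\Lambda)=\widetilde G(\Lambda)$. It is smooth, bounded by the maximum principle, and zero for $|\eta|\geq\eta_0$. Since $\int_2^\Lambda(\Lambda^{-1}+\nu\re^\tau\Lambda^{-2})\,\de\tau\leq2$, comparison with $\tau$-dependent multiples of $\re^{\pm s/\Lambda}$ gives $|F|\lesssim\re^{-|s|/\Lambda}$.

The difference $Y=F-\widetilde G$ solves a linear parabolic equation with potential $\gamma\partial_s\widetilde G$, forced by the residual. The maximum principle and~\eqref{logG} give $|Y|\lesssim\Lambda^{C-\varsigma N_0}$. Combining the two bounds, we get
\begin{align}\label{Y0}
|Y|\lesssim\Lambda^{C-\varsigma N_0/2}\,\re^{-|s|/(2\Lambda)}.
\end{align}
Suppose that $|\partial_sY|\leq\Lambda^{-1}$ on an interval $[\tau_2,\Lambda]$. Then $F$ satisfies~\eqref{logG} on this interval. The derivative $\partial_s^l\partial_\eta^\alpha F$ solves a linear parabolic equation with potential $O(|\partial_sF|)$. Its forcing involves only derivatives of $F$ that precede it in the lexicographic order of $(|\alpha|,l)$, and its data are $O(\Lambda^{2|\alpha|})$. By induction and the maximum principle, $\|Y\|_{C^{100}}\lesssim\Lambda^C$ on $[\tau_2,\Lambda]$, where derivatives are taken in $(s,\eta)$.

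We interpolate this bound with~\eqref{Y0} on unit cubes. For $l+|\alpha|\leq50$ we find
\[
|\partial_s^l\partial_\eta^\alpha Y|\lesssim\Lambda^{C-\varsigma N_0/4}\,\re^{-|s|/(4\Lambda)}\lesssim\Lambda^{-2}\langle s\rangle^{-51},
\]
once $N_0$ is fixed large enough. For large $\Lambda$ this improves the assumption on $\partial_sY$, so the bound holds on all of $[2,\Lambda]$. Thus $F$ inherits (i)--(iv) from $\widetilde G$.
\end{proof}

\subsection{The approximate solution}

Let $\eb^2=(\eb_j^2)_j$. By the definition of $\gamma$ and $d_*$, the right-hand sides of
\[
(\cA(\xi)-\lambda)\mathbf h_1=\varpi|\xi|^2M\eb^2-\tfrac12\gamma\eb,\qquad(\cA(\xi)-\lambda)\mathbf h_2=\cD(\xi)\eb-d_*\eb
\]
are orthogonal to $M^{-1}\eb$. So these equations have smooth solutions $\mathbf h_1(\eta)$ and $\mathbf h_2(\eta)$. We set
\begin{align}\label{ansatz}
H_1=\mathbf h_1F^2+\nu r\,\mathbf h_2\partial_sF,\qquad\psi^0=\int_{\R^2}\big(F\eb+r^{-1}H_1\big)(\Phi,\eta,\tau)\,\de\eta,\qquad U^0=\nabla\psi^0.
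\end{align}
Using $\partial_t\Phi=-\lambda$, $\partial_t\tau=-1/r$ and~\eqref{burg}, we compute
\begin{align}\label{Ppsi}
\mathcal P(\psi^0)=M\big(|U_j^0|^2\big)_j+r^{-1}\cI\big[\varpi|\xi|^2F^2M\eb^2\big]+r^{-2}\int_{\R^2}H_2(\Phi,\eta,\tau)\,\de\eta,
\end{align}
where $H_2=H_1-\partial_\tau H_1-\nu r\cD(\xi)\partial_s^2H_1$. Both $H_1$ and $H_2$ are symbols, by~\eqref{nur},~\eqref{burg} and Proposition~\ref{p:prof}(i).

Since $U_j^0=\cI[F\eb_j\xi]+r^{-1}\cI[H_{1,j}\xi]$, Lemma~\ref{l:stat} gives
\begin{align}\label{U0}
U_j^0=-r^{-1}(\varpi F\eb_j\xi)(s_*,\eta_*,\tau)+O\big(r^{-2+2\mu}\langle s_*\rangle\big),\qquad|x|\leq2C_0r,
\end{align}
where each derivative of the remainder gains a factor $\langle s_*\rangle^{-1}$. Together with~\eqref{st3} and Proposition~\ref{p:prof}(ii), this yields
\begin{align}\label{gradU0}
\|\nabla U^0\|_{C^5}\lesssim r^{-1}\tau^{-1/2}.
\end{align}
From~\eqref{st2},~\eqref{st3} and $\partial_{x_3}s_*=1$ we obtain, for $1\leq l\leq9$,
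\begin{align}\label{normU0}
\|U^0\|_{C^9}+\|\nabla^lU^0\|_{L^\infty_{x'}L^2_{x_3}}\lesssim r^{-1+2\mu},\qquad\|\nabla^lU^0\|_0\lesssim r^{2\mu}.
\end{align}

By~\eqref{U0} and~\eqref{st1}, the leading parts of the first two terms in~\eqref{Ppsi} are $\pm r^{-2}\varpi^2|\xi|^2F^2M\eb^2$, and they cancel. Hence $R^0=\nabla\mathcal P(\psi^0)$ satisfies, for $l\leq9$,
\begin{align}\label{R0}
|\nabla^lR^0|\lesssim\begin{cases}r^{-3+4\mu}\langle s_*\rangle^{-l},&|x|\leq2C_0r,\\ r^{-2+4\mu}|x|^{-1-l},&|x|\geq C_0r.\end{cases}
\end{align}
In particular $\|\nabla R^0\|_8\lesssim r^{-2+4\mu}$. The function $R^0$ itself does not obey such a bound in $L^2$. We therefore add a linear corrector and define
\[
U^1(t)=-\int_{-T}^tS(t-t')R^0(t')\,\de t',\qquad U_a=U^0+U^1,\qquad V_a=\nu\mathcal V\nabla U_a .
\]
The field $U^1$ is curl-free because $R^0$ is.

\begin{proposition}\label{p:res}
We have $\|\nabla U^1\|_8+\|U_a\|_{C^7}\lesssim r^{-1+4\mu}$. The residual of $W_a=(U_a,V_a)$ in~\eqref{nf} satisfies
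\[
\|R_U\|_5\lesssim r^{-2+8\mu},\qquad\|R_V\|_5\lesssim r^{-1+6\mu}.
\]
\end{proposition}

\begin{proof}
Integrating the bound on $\nabla R^0$ and using Sobolev embedding gives $\|U^1\|_{C^7}\lesssim\|\nabla U^1\|_8\lesssim r^{-1+4\mu}$. With~\eqref{normU0}, this proves the first claim, as well as $\|\nabla U_a\|_8\lesssim r^{2\mu}$.

Next we estimate the products of $U^1$ with derivatives of $U^0$. Using smooth cut-offs, split $R^0=R_\infty+\sum_iR_i$. Here $R_\infty$ is supported in $|x|\geq C_0r$, and each of the $O(\tau)$ functions $R_i$ is supported where $|x|\leq2C_0r$ and $\langle s_*\rangle\sim2^i$. By~\eqref{R0},
\[
\|R_i\|_0\|\nabla R_i\|_0\lesssim r^{-4+8\mu},\qquad\|\nabla R_\infty\|_0\|\nabla^2R_\infty\|_0\lesssim r^{-6+8\mu}.
\]
These bounds are preserved by $S(t-t')$. Under the integral defining $U^1$ we apply the inequalities
\[
\|f\|_{L^2_{x'}L^\infty_{x_3}}^2\leq2\|f\|_0\|\nabla f\|_0,\qquad\|f\|_{L^\infty}^2\lesssim\|\nabla f\|_0\|\nabla^2f\|_0 .
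\]
This gives $U^1=U'+U''$ with $\|U'\|_{L^2_{x'}L^\infty_{x_3}}\lesssim r^{-1+5\mu}$ and $\|U''\|_{L^\infty}\lesssim r^{-2+4\mu}$. By~\eqref{normU0},
\begin{align}\label{prod}
\big\||U^1|\,|\nabla^lU^0|\big\|_0\lesssim r^{-2+7\mu},\qquad1\leq l\leq6.
\end{align}

By construction,
\begin{align}\label{Ua}
\partial_tU_a+\cA(\nabla)U_a=\nu\cD(\nabla)U^0-\nabla M\big(|U_j^0|^2\big)_j .
\end{align}
Consequently,
\[
R_U=\nabla M\big(2U_j^0\cdot U_j^1+|U_j^1|^2\big)_j-\nu\cD(\nabla)U^1-\nabla\cB_0^{\rm rem}.
\]
Here $\cB_0^{\rm rem}$ is the part of $\cB_0(W_a,Z_a)$ not included in $\cD$. It consists of a linear term in $\nu\nabla V_a$ and of terms $O(|W_a||Z_a|)$. The first two terms of $R_U$ are $O(r^{-2+8\mu})$ in $H^5$, by~\eqref{nur},~\eqref{normU0} and~\eqref{prod}. The third is bounded in $H^5$ by $C\nu(\nu+\|U_a\|_{C^7})\|\nabla U_a\|_8\lesssim r^{-2+7\mu}$.

In the equation for $V$, the terms $\nu^{-1}(\cC_0-2)V_a$ and $\cC_1\nabla U_a$ cancel. Expressing $\partial_tV_a$ through~\eqref{Ua}, we bound the remaining terms in $H^5$ by $C(\nu+\|U_a\|_{C^7})\|\nabla U_a\|_8\lesssim r^{-1+6\mu}$.
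\end{proof}

\section{Nonlinear instability argument}\label{s:inst}

\begin{proof}[Proof of Theorem~\ref{t:3}]
The spectral assertions are contained in Proposition~\ref{p:spec}. We begin with (ii). Let $W$ solve~\eqref{nf} with $W(-T)=W_a(-T)$, and use the notation of Lemma~\ref{l:damp}.

\paragraph*{Approach.} We show that there is a large $r_0$, independent of $\Lambda$, such that
\begin{align}\label{boot}
E(t)+\frac1\nu\int_{-T}^t\|z\|_5^2\,\de t'\leq|t|^{-2+20\mu}
\end{align}
for $-T\leq t\leq-r_0$. The left-hand side vanishes at $t=-T$. By continuity, it suffices to assume~\eqref{boot} on an interval $[-T,t_1]$ with $t_1\leq-r_0$ and to improve it there by a factor $\frac12$. For large $r_0$, the hypothesis of Lemma~\ref{l:damp} holds on this interval by~\eqref{boot} and Proposition~\ref{p:res}.

\paragraph*{Dispersive bounds.} Let $r\geq r_0$ and $I=[-2r,-r]\cap[-T,t_1]$. From~\eqref{nf} and~\eqref{moser} we obtain
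\[
\|(\partial_t+\cA(\nabla))u\|_3\lesssim\big(\|U_a\|_{C^7}+\|u\|_5+\nu\big)\|w\|_5+\|z\|_5+\|R_U\|_5 .
\]
By~\eqref{nur} and~\eqref{boot},
\begin{align}\label{zL1}
\int_I\|z\|_5\,\de t\lesssim(\nu r)^{1/2}r^{-1+10\mu}\lesssim r^{-1+11\mu}.
\end{align}
Hence $(\partial_t+\cA(\nabla))u$ is $O(r^{-1+20\mu})$ in $L^1(I;H^3)$. We apply Duhamel's formula on $I$, Lemma~\ref{l:str} and H\"older's inequality in time to $u$ and $\nabla u$. We do the same for $U^1$ and its derivatives, using $(\partial_t+\cA(\nabla))U^1=-R^0$. The result is
\begin{align}\label{disp}
\int_I\big(\|u\|_{C^1}+\|U^1\|_{C^6}\big)\,\de t\lesssim r^{1-1/p}\,r^{-1+20\mu}\leq r^{-1/(2p)}.
\end{align}

\paragraph*{Closing the estimate.} We have $\nu^{-1}\|Z_a\|_{C^5}^2\lesssim\nu\|U_a\|_{C^7}^2\lesssim r^{-2}$. Together with~\eqref{gradU0} and~\eqref{disp}, this gives $\int_Ig\,\de t\lesssim(\log r)^{-1/2}$. Let $C$ be the constant in~\eqref{damp}. If $r_0$ is large, then $C\int_Ig\,\de t\leq\frac12\log2$ for every such $I$. Therefore
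\[
\exp\Big(C\int_{t'}^tg\Big)\leq2\,|t'/t|^{1/2}\qquad\text{for }-T\leq t'\leq t\leq t_1.
\]
The forcing terms in~\eqref{damp} are $O(|t|^{-3+18\mu})$ by~\eqref{nur},~\eqref{boot} and Proposition~\ref{p:res}. Gr\"onwall's inequality bounds the left-hand side of~\eqref{boot} by a constant times
\[
\int_{|t|}^\infty(r/|t|)^{1/2}\,r^{-3+18\mu}\,\de r\lesssim|t|^{-2+18\mu}.
\]
For large $r_0$ this is the required improvement. So $W$ exists and satisfies~\eqref{boot} on $[-T,-r_0]$.

\paragraph*{Deformation of the wave.} Apply~\eqref{zL1} and~\eqref{disp} with $r=r_0$, and recall that $V_a=O(\nu r^{-1+4\mu})$. We find a time $t\in[-2r_0,-r_0]$ at which
\[
\|U-U^0\|_{L^\infty}+\|V\|_{L^\infty}\lesssim r_0^{-1-1/(2p)}.
\]
Choose $x$ such that $\eta_*=0$ and $s_*$ is the point given by Proposition~\ref{p:prof}(iv). Since $\eb_1(0)>0$ and $k_1\cdot(0,0,1)>0$, formula~\eqref{U0} gives
\[
k_1\cdot U_1(x,t)\geq c_2r_0^{-1}-O\big(r_0^{-1-1/(2p)}\big),
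\]
where $c_2>0$ is independent of $r_0$ and $\Lambda$. We now fix $r_0$ sufficiently large. Then~\eqref{amp} yields $|A_1|^2\leq|\phi_1|^2-c_2/r_0$ at this point. Thus $\dd(A)\geq\delta:=c_2/(2r_0)$ for all large $\Lambda$.

\paragraph*{Size of the initial perturbation.} In the original variables, with the initial time shifted to $0$, the data are
\[
A_j(x,0)=\big(1-|k_j+U_j^0|^2\big)^{1/2}\exp\big(\sqrt\kappa\,V_{a,j}+\ri k_j\cdot x+\ri\nu^{-1}\psi_j^0\big),
\]
where $U^0$, $V_a$ and $\psi^0$ are evaluated at $(\nu x,-T)$. By Proposition~\ref{p:prof}(iii), the integrand in~\eqref{ansatz} is bounded at this time and supported in $|\Phi|\lesssim\Lambda$.

For a uniformly convex function $\varphi$ on $\R^2$, the set $\{a\leq\varphi\leq a+h\}$ has area $O(h)$, uniformly in $a$. Indeed, in polar coordinates about the minimum, the radial derivative of $\varphi$ is bounded below by a multiple of the radius. Applying this to $\Phi/T$ gives
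\[
\nu^{-1}\|\psi^0(-T)\|_{L^\infty}\lesssim\frac{\Lambda}{\nu T}=\Lambda^{-\varsigma}.
\]
Moreover, $W_a(-T)=O(T^{-1/2})$. Each of its derivatives in the original variable is $O(\nu)$, again by Proposition~\ref{p:prof}(iii). Hence $\|A(0)-\phi\|_{\Cub^l}\leq C_l\Lambda^{-\varsigma}$. The elapsed time in the original variables is at most $T/\nu\leq\re^{2\Lambda}$. Taking $\Lambda=(C_l/\epsilon)^{1/\varsigma}$ proves (ii) with $\gamma_0=2/\varsigma$.

\paragraph*{Localized perturbations.} For (i), take $\nu=1$ and $W_a=0$, so that $\|W(0)\|_5\lesssim\|A(0)-\phi\|_6$. We repeat the proof of Lemma~\ref{l:damp}, but integrate the quadratic terms $\nabla|U_j|^2$ by parts. Since $\|U\|_{L^\infty}\lesssim\|\nabla U\|_1$ on $\R^3$, they contribute at most
\[
C\|\nabla U\|_5\|U\|_{L^\infty}\|U\|_5\lesssim E^{1/2}\|Z\|_5^2.
\]
For small $E$ this is absorbed by the dissipation, so $E$ is nonincreasing. Now (i) follows from~\eqref{amp}.
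\end{proof}

\section{Systems with conservation laws}\label{s:cons}

\subsection{An explosive resonant triad}

We first prove Theorem~\ref{t:1}(i), in a form that allows small changes of the nonlinearity. Consider~\eqref{nf} for (S1) on $\R/2\pi\mathbb Z$, and absorb the factor $k$ in $\mathcal F$ into time. This multiplies all other terms on the right-hand side by one fixed positive constant. Thus $\mathcal F(U)=\partial_xf(U)$. We assume only that $f'(0)=\Gamma$ and that the quadratic part of $f$ differs from $Q$ by at most $\sigma$. We take $\nu=\sigma\epsilon$ and $V(0)=0$, and we let $U(0)$ be smooth, of mean zero, and such that
\[
\|U(0)-2\epsilon(\cos x,\sin2x,\cos x)\|_6\leq\sigma\epsilon.
\]
The data in Theorem~\ref{t:1}(i) have this form, and the mean of $U$ remains zero.

\begin{lemma}\label{l:en}
As long as $\|W\|_6$ is small, there is an energy $E$, equivalent to $\|W\|_6^2$, such that
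\begin{align}\label{en}
\partial_tE\lesssim\|U\|_3^{4/3}E^{5/6}+(\sigma+E^{1/2})E^{3/2},\qquad\|Z(t)\|_5\lesssim\nu\sup_{t'\leq t}E(t')^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $\mathsf L(U)$ be the matrix of left eigenvectors of $f'(U)$ with unit diagonal, so that $\mathsf L(0)=I$. Put $Y=\mathsf L(U)\partial_x^6U$. Since $Q'(U)$ has zero diagonal, the eigenvalues of $f'(U)$ are $\Gamma_{ii}+O(\sigma|U|+|U|^2)$. The derivatives of $\mathsf L$ also have zero diagonal. We differentiate the equation for $U$ six times and multiply by $\mathsf L$. The terms of $\partial_t\|Y\|_0^2$ that come from $\mathcal F$ and from $\partial_t\mathsf L$ then take the form
\begin{align}\label{offd}
\sum_{i\neq j}\int g_{ij}\,\partial_x^6u_i\,\partial_x^6u_j\,\de x+O(\mathcal R).
\end{align}
Here the $g_{ij}$ are linear forms in $\partial_xU$ with constant coefficients, and
\[
\mathcal R=\|U\|_3\|U\|_5\|U\|_6+(\sigma+\|W\|_6)\|W\|_6^3+\|W\|_6^2\|Z\|_6 .
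\]
Integrating by parts wherever seven derivatives fall on one factor, we also find
\[
\partial_t\int g_{ij}\,\partial_x^5u_i\,\partial_x^6u_j\,\de x=(\Gamma_{ii}-\Gamma_{jj})\int g_{ij}\,\partial_x^6u_i\,\partial_x^6u_j\,\de x+O(\mathcal R).
\]
So the sum in~\eqref{offd} cancels in the derivative of
\[
E=\|Y\|_0^2+\|V\|_6^2-\sum_{i\neq j}\frac1{\Gamma_{ii}-\Gamma_{jj}}\int g_{ij}\,\partial_x^5u_i\,\partial_x^6u_j\,\de x .
\]
The remaining terms of~\eqref{nf} are treated as in Lemma~\ref{l:damp}, using Poincar\'e's inequality for $U$. They contribute at most $-c\nu^{-1}\|Z\|_6^2+O(\mathcal R)$. Young's inequality absorbs the last term of $\mathcal R$, and $\|U\|_5\lesssim\|U\|_3^{1/3}\|U\|_6^{2/3}$ gives the first estimate.

Since $\|Z\|_5\lesssim\|V\|_5+\nu\|W\|_6$, the equation for $V$ and~\eqref{small} give $\partial_t\|V\|_5^2+c\nu^{-1}\|V\|_5^2\lesssim\nu\|W\|_6^2$. As $V(0)=0$, the second estimate follows.
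\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}(i)]
\emph{Normal form.} Under the flow of $\partial_tU=\Gamma\partial_xU$, the $l$th Fourier modes of $u_1,u_2,u_3$ have the frequencies $l,0,-l$. Each interaction of two modes in $\partial_xQ(U)$ thus has an integer frequency mismatch. The mismatch vanishes only within the triples $\hat u_1(l),\hat u_2(-2l),\hat u_3(l)$ and their conjugates. Dividing all other interactions by their mismatch defines a bilinear map $\mathcal N$ with $\|\mathcal N(U,U')\|_3\lesssim\|U\|_4\|U'\|_4$. The function $\widetilde U=U+\mathcal N(U,U)$ satisfies
\[
\partial_t\widetilde U=\Gamma\partial_x\widetilde U+Q_{\rm res}(\widetilde U)+\mathcal E,\qquad\|\mathcal E\|_3\lesssim(\sigma+\|U\|_5)\|U\|_5^2+\|Z\|_5,
\]
where $Q_{\rm res}$ consists of the resonant interactions.

For $l\geq1$ let $y^l=\big(\re^{-\ri lt}\hat{\tilde u}_1(l),\,\hat{\tilde u}_2(-2l),\,\re^{\ri lt}\hat{\tilde u}_3(l)\big)$. By~\eqref{triad}, the resonant interactions form the decoupled systems
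\begin{align}\label{ode}
\dot y_1^l=\ri l\,\overline{y_2^ly_3^l},\qquad\dot y_2^l=\ri l\,\overline{y_1^ly_3^l},\qquad\dot y_3^l=\ri l\,\overline{y_1^ly_2^l}.
\end{align}
Put $y=y^1$, $a=|y|$ and $P=\mathrm{Im}(y_1y_2y_3)$. Let $R$ be the function $\widetilde U$ with the modes of $y$ and their conjugates removed. Then $\partial_t\|R\|_3\leq C\|R\|_3^2+\|\mathcal E\|_3$. Initially, $y=\epsilon(1,\ri,1)$ and $R=0$, up to errors $O(\sigma\epsilon+\epsilon^2)$.

\emph{Invariant region.} Consider the conditions
\begin{align}\label{cone}
P\geq\tfrac16a^3,\qquad\|R\|_3\leq c_3a,\qquad E\leq C_1a^2,\qquad\dot a\geq\tfrac14a^2,\qquad a\leq\delta_1 .
\end{align}
We choose $c_3$ small and $C_1$ large, then $\sigma$ and $\delta_1$ small, and finally $\epsilon\ll\delta_1$. While~\eqref{cone} holds, $a$ is increasing and $a\geq\epsilon$, so $\nu\leq\sigma a$. By~\eqref{en}, we then have $\|\mathcal E\|_3\leq\iota a^2$, where $\iota=C(C_1)(\sigma+\delta_1)$. Also $\|U\|_3\leq Ca$ with $C$ independent of $C_1$. Equation~\eqref{ode} gives
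\[
\dot a=3P/a+O(\iota a^2)\geq\tfrac13a^2 .
\]
In particular, all conditions in~\eqref{cone} hold strictly at $t=0$, where $P/a^3$ is close to $3^{-3/2}>\frac16$. The fourth condition stays strict, and we now check that the first three do as well.

If $P=\frac16a^3$, the inequality of arithmetic and geometric means yields
\[
\partial_t\frac P{a^3}=\frac1{a^3}\sum_{i<j}|y_iy_j|^2-\frac{9P^2}{a^5}+O(\iota a)\geq\big(3\cdot6^{-4/3}-\tfrac14-O(\iota)\big)a>0.
\]
If $\|R\|_3=c_3a$, then $\partial_t\|R\|_3\leq(Cc_3^2+\iota)a^2<c_3\dot a$. If $E=C_1a^2$, then~\eqref{en} gives
\[
\partial_tE\leq\big(CC_1^{5/6}+O(\iota)\big)a^3<2C_1a\dot a.
\]
So~\eqref{cone} persists until $a=\delta_1$, which happens at a time $t_1\leq3/\epsilon$.

\emph{Deformation of the wave.} Since $\dot a\leq a^2$, we have $t_1\geq\pi$. On $[t_1-\pi,t_1]$ the vector $y$ changes by $O(\delta_1^2)$. The inequality $P\geq\frac16a^3$ implies $|y_1|,|y_3|\geq a/3$. The first Fourier coefficient of $u_1-u_3$ is $y_1\re^{\ri t}-y_3\re^{-\ri t}+O(\delta_1^2)$, so its modulus is at least $\delta_1/2$ at some time in this interval. By~\eqref{amp} and~\eqref{en},
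\[
|A|^2-|\phi|^2=-2k(u_1-u_3)+O(\delta_1^2+\nu).
\]
For small $\delta_1$ and $\epsilon$ this gives $\dd(A)\geq k\delta_1/8$. In the original variables, the elapsed time is at most $3/(k\sigma\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{t:1}]
Add $k\sigma_1n_2^2$ to $J_2$, where $0<\sigma_1\ll\sigma$. At the wave train with $\bar n=(0,\bar n_2)$, the Jacobian of the Whitham flux has the eigenvalues $\pm k(1+\bar n_2^2)^{1/2}$ and $2k\sigma_1\bar n_2$. The sum of the outer two minus twice the middle one changes sign at $\bar n_2=0$. So every sufficiently close pair $(\Omega,J)$ has a wave train with small $\bar n_2$ whose three eigenvalues are equally spaced.

For this wave train we make a linear change of $U$ close to the identity, pass to a moving frame and rescale time. This restores $f'(0)=\Gamma$ and the other assumptions of this subsection. The moving frame adds a constant transport term to the equation for $V$, which does not affect the energy estimates. Finally, $K-k=u_1-u_3+O(\sigma|U|)$. The proofs of Proposition~\ref{p:spec} and of part (i) therefore apply.
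\end{proof}

\subsection{Optimality of the time scale}

\begin{proof}[Proof of Theorem~\ref{t:1}(ii)]
Take $\nu=1$ in~\eqref{nf}. Then $\|W(0)\|_{C^2}\lesssim\epsilon$ and
\[
(\partial_t-k\Gamma\partial_x-\partial_x^2)U=\partial_xg_1,\qquad(\partial_t+2-\partial_x^2)V=\partial_xg_2+g_3,
\]
where $g=(g_1,g_2,g_3)$ consists of $\cB$, $\cC$ and a smooth term $O(|U|^2)$. Let $[\cdot]$ be the H\"older seminorm of exponent $\frac12$, and define
\[
|g|_t=\langle t\rangle^{1/2}\|g(t)\|_{L^\infty}+\langle t\rangle^{3/4}[g(t)],\qquad X(t)=\sup_{t'\leq t}\big(\|W(t')\|_{L^\infty}+|Z|_{t'}\big).
\]
We use the heat kernel bounds
\[
\|\partial_x\re^{t\partial_x^2}g\|_{L^\infty}\leq Ct^{-1/2}\|g\|_{L^\infty},\qquad\|\partial_x^2\re^{t\partial_x^2}g\|_{L^\infty}\leq Ct^{-3/4}[g],\qquad[\partial_x^l\re^{t\partial_x^2}g]\leq Ct^{-l/2}[g].
\]
We also use the Schauder estimate
\[
\Big[\int_{t/2}^t\partial_x^2\re^{(t-t')\partial_x^2}g(t')\,\de t'\Big]\leq C\sup_{t/2\leq t'\leq t}[g(t')].
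\]
None of these bounds is affected by the translations generated by $k\Gamma\partial_x$. Inserting them into Duhamel's formula, where $V$ carries the additional factor $\re^{-2(t-t')}$, gives $X(t)\leq C\|W(0)\|_{C^2}+C\sup_{t'\leq t}|g|_{t'}$ with an absolute constant.

By interpolation, $[W(t)]\lesssim\langle t\rangle^{-1/4}X(t)$. As long as $X$ is small,~\eqref{small} therefore yields
\[
|g|_t\leq C\sqrt\kappa\,X(t)+O\big(\langle t\rangle^{1/2}X(t)^2\big).
\]
We absorb the first term and obtain $X(t)\lesssim\epsilon+\langle t\rangle^{1/2}X(t)^2$. By continuity, the solution exists and satisfies $X(t)\lesssim\epsilon$ for $t\leq c\epsilon^{-2}$.
\end{proof}

\subsection{Acoustic focusing in the plane}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Fix a small real function $\psi_*$ with $\hat\psi_*\in C_c^\infty(\R^2\setminus\{0\})$ and $k_1\cdot\nabla\psi_*(0)>0$. For large $T$ put
\[
\psi(t)=\cos\big((T-t)|\nabla|\big)\psi_*-\cos\big((T+t)|\nabla|\big)\psi_*,\qquad W_a=(\nabla\psi,\partial_t\psi,0).
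\]
Then $U_a$ solves the Whitham system, and $\|W_a\|_{C^6}\leq\delta_0/2$ for all $t$ and $T$. We have $\psi(0)=0$. By stationary phase, $\partial_t\psi(0)$ and $\psi(T)-\psi_*$ are $O(T^{-1/2})$ in every $C^l$. We fix $T$ so large that $\|\partial_t\psi(0)\|_{C^l}\leq\epsilon$ and $k_1\cdot\nabla\psi(0,T)\geq\frac12k_1\cdot\nabla\psi_*(0)$.

The residual in~\eqref{nf} satisfies $\|R_U\|_5\lesssim\nu$ and $\|R_V\|_5\lesssim1$. By Lemma~\ref{l:damp}, the solution with $W(0)=W_a(0)$ obeys $E\leq C(T)\nu$ on $[0,T]$ if $\nu$ is small. It corresponds to $A(0)=\phi$ and $\|n(0)\|_{\Cub^l}\leq\epsilon$. For small $\nu$, identity~\eqref{amp} gives $|A|^2\leq|\phi|^2-\frac12k_1\cdot\nabla\psi_*(0)$ at $(x,t)=(0,T)$. This bound does not depend on $\epsilon$ or $l$.
\end{proof}

\section{Discussion and outlook}\label{s:disc}

\subsection{Scope of the results}

Corollary~\ref{c:all} shows that a stability theorem for bounded perturbations with $d+m\geq3$ needs hypotheses beyond (D1)--(D3). The proofs point to the curvature of the characteristic sheets and to the three-wave coefficients of the Whitham system as the relevant quantities.

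The gauge symmetry of~\eqref{GL} is used to obtain the constant-coefficient form~\eqref{nf}. We expect the same mechanisms without this symmetry, but have not proved this. The symmetry of $M$ ensures that the Whitham system of~\eqref{RD} is hyperbolic for all nearby wave vectors. Some structure of this kind is to be expected, since no $3\times3$ first-order system in three space dimensions is strictly hyperbolic~\cite{FRS}. In particular, we do not claim that Theorem~\ref{t:3} persists under arbitrary changes of the kinetics.

\subsection{Open problems}

Our arguments do not cover $(d,m)=(1,1)$ and $(2,0)$. The first case has no resonant triad. In the second, the steepening integral from~\S\ref{s:strategy} converges. We have also not determined the optimal time in Theorem~\ref{t:3}(ii); the heuristic count suggests $\exp(C/\epsilon)$. Finally, we follow solutions only until the deformation has a small fixed size. It would be interesting to know whether arbitrarily small bounded perturbations can go on to create zeros of $A_j$, that is, defects of the pattern.

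\appendix
\section{The Strichartz estimate}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:str}]
We use $\zeta$ as the frequency variable. Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be the eigenvalues of $M\diag(\zeta)$.

\emph{No eigenvalue is affine in $\zeta_1$.} Let $\zeta_2\zeta_3\neq0$, and suppose that an eigenvector $\eb$ has $\eb_1=0$. Then $a=\diag(\zeta)\eb\neq0$ satisfies $a_1=(Ma)_1=0$. So we may take $a=(0,M_{13},-M_{12})$. The eigenvalue equation then implies $\zeta_2(Ma)_2a_3=\zeta_3(Ma)_3a_2$, which is a nontrivial linear relation because $Ma\neq0$.

Fix nonzero $\zeta_2,\zeta_3$ violating this relation. Then no eigenvector has $\eb_1=0$, for any $\zeta_1\in\R$. The eigenvalues are therefore simple and analytic in $\zeta_1$, with derivatives $\eb_1^2>0$ for normalized $\eb$. They interlace with the two eigenvalues of the pencil $\diag(\zeta)-\lambda M^{-1}$ restricted to $\{\eb_1=0\}$, which do not depend on $\zeta_1$. Thus each $\lambda_j$ is strictly increasing and bounded on one side, so it is not affine.

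\emph{Decay of the kernel.} Let $\mathcal X(\lambda,\zeta)$ be the characteristic polynomial. At a simple eigenvalue, implicit differentiation gives $\partial_{\zeta_1}^2\lambda_j=\mathcal Y(\lambda_j,\zeta)/\partial_\lambda\mathcal X(\lambda_j,\zeta)^3$ for some polynomial $\mathcal Y$. Let $P_0(\zeta)$ be the product of $\prod_j\mathcal Y(\lambda_j,\zeta)$ and the discriminant of $\mathcal X$. It is symmetric in the eigenvalues, so it is a polynomial in $\zeta$. By the previous step, it is not identically zero.

Let $\chi$ be a smooth cut-off to an annulus and let $h\in(0,1)$. The part of $\operatorname{supp}\chi$ where $|P_0|\leq h$ has measure $O(h^{1/\deg P_0})$. On the remaining part, $|\partial_{\zeta_1}^2\lambda_j|\gtrsim h$, and the eigenvalues are separated by at least $ch^{1/2}$. So the $\zeta_1$-derivatives of the spectral projections are $O(h^{-1/2})$ there. For fixed $(\zeta_2,\zeta_3)$, the set $\{|P_0|>h\}$ is a union of boundedly many intervals.

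On each interval we apply van der Corput's lemma~\cite[Chapter~VIII]{Ste}. It states that $|\varphi''|\geq K$ implies $|\int\re^{\ri\varphi}f|\leq CK^{-1/2}(\|f\|_{L^\infty}+\|f'\|_{L^1})$. We obtain
\[
\sup_x\Big|\int\re^{\ri x\cdot\xi}\,\re^{-\ri t\cA(\xi)}\chi(\xi)^2\,\de\xi\Big|\lesssim h^{1/\deg P_0}+|t|^{-1/2}h^{-1}.
\]
Choosing $h=|t|^{-1/4}$ for $|t|>1$ bounds the kernel by $C\langle t\rangle^{-\omega}$ for some $\omega\in(0,1)$.

\emph{Conclusion.} Take $p>2/\omega$, so that $\langle t\rangle^{-\omega}\in L^{p/2}(\R)$. The group $S(t)$ is conjugate to a unitary group by $M^{1/2}$. The $TT^*$ argument and Young's inequality give $\|S(\cdot)\chi(-\ri\nabla)f\|_{L^pL^\infty}\lesssim\|f\|_0$. By scaling, the constant at frequency $2^i$ is $O(2^{i(3/2-1/p)})$. Since $1<\frac32-\frac1p<2$, summation over $i\in\mathbb Z$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\small
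\bibitem{ASY} L.~Abbrescia, J.~Speck and D.~Yu. Two global stability theorems for small-data 3D compressible Euler solutions. arXiv:2609.08158.
\bibitem{AdR} J.~Alexopoulos and B.~de Rijk. Nonlinear stability of periodic wave trains in the FitzHugh-Nagumo system against fully nonlocalized perturbations. arXiv:2409.17859.
\bibitem{AdR2} J.~Alexopoulos and B.~de Rijk. Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations. arXiv:2508.08637.
\bibitem{Bre} P.~Brenner. The Cauchy problem for symmetric hyperbolic systems in $L_p$. \emph{Math. Scand.} 19 (1966).
\bibitem{dR} B.~de Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations. arXiv:2205.04272.
\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel and G.~Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.} 199 (2009).
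\bibitem{FRS} S.~Friedland, J.~W. Robbin and J.~H. Sylvester. On the crossing rule. \emph{Comm. Pure Appl. Math.} 37 (1984).
\bibitem{HdRS} B.~Hilder, B.~de Rijk and G.~Schneider. Nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against $C_{\mathrm{ub}}^m$-perturbations. arXiv:2201.12156.
\bibitem{HZ} D.~Hoff and K.~Zumbrun. Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow. \emph{Indiana Univ. Math. J.} 44 (1995).
\bibitem{Hor} L.~H\"ormander. \emph{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.
\bibitem{HITW} J.~K. Hunter, M.~Ifrim, D.~Tataru and T.~K. Wong. Long time solutions for a Burgers-Hilbert equation via a modified energy method. \emph{Proc. Amer. Math. Soc.} 143 (2015).
\bibitem{JT} H.~K. Jenssen and C.~Tsikkou. Radially symmetric non-isentropic Euler flows: continuous blowup with positive pressure. arXiv:2211.04309.
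\bibitem{JNRZ} M.~A. Johnson, P.~Noble, L.~M. Rodrigues and K.~Zumbrun. Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations. \emph{Invent. Math.} 197 (2014).
\bibitem{JZ} M.~A. Johnson and K.~Zumbrun. Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction-diffusion equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).
\bibitem{JMR} J.-L. Joly, G.~M\'etivier and J.~Rauch. A nonlinear instability for $3\times3$ systems of conservation laws. \emph{Comm. Math. Phys.} 162 (1994).
\bibitem{MaRo} A.~Majda and R.~Rosales. Resonantly interacting weakly nonlinear hyperbolic waves. I. \emph{Stud. Appl. Math.} 71 (1984).
\bibitem{MeRo} B.~Melinand and L.~M. Rodrigues. Phase sinks and sources around two-dimensional periodic-wave solutions of reaction-diffusion-advection systems. arXiv:2408.14869.
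\bibitem{Rau} J.~Rauch. BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one. \emph{Comm. Math. Phys.} 106 (1986).
\bibitem{SSSU} B.~Sandstede, A.~Scheel, G.~Schneider and H.~Uecker. Diffusive mixing of periodic wave trains in reaction-diffusion systems. \emph{J. Differential Equations} 252 (2012).
\bibitem{Sch} G.~Schneider. Diffusive stability of spatial periodic solutions of the Swift-Hohenberg equation. \emph{Comm. Math. Phys.} 178 (1996).
\bibitem{Sha} J.~Shatah. Normal forms and quadratic nonlinear Klein-Gordon equations. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{Ste} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{Tay} M.~E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}. Springer, 2011.
\bibitem{Yu} D.~Yu. Nontrivial global solutions to some quasilinear wave equations in three space dimensions. arXiv:2204.12870.
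\end{thebibliography}
\end{document}
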